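\documentclass[10pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\gap}{gap}

\begin{document}
\title{A Short Proof of Exponential Ergodicity for the Inert Drift Atlas Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An inert particle, accelerated by a constant force, pushes against $N$ Brownian particles and loses momentum in proportion to the collision local time. Banerjee, Budhiraja and Estevez proved that its velocity and the gaps between the ranked particles converge exponentially fast, in total variation, to a product of one Gaussian and $N$ exponential laws. We give a short, self-contained proof of this theorem, for every $N$ and every initial state, by working with the unranked particles. An explicit Lyapunov function replaces the analysis of excursions and hitting times. One change of measure gives the minorization estimate and, by time reversal, the stationary distribution. The law of large numbers for positions and local times also follows.
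\end{abstract}

\section{Introduction}

\subsection{Motivation and Model Description}

This paper concerns the long-time behavior of a massive particle that is driven by gravitation into a cloud of Brownian particles. The model extends Knight's \cite{K} description of a membrane struck by impurities that cannot cross it.

Fix $N\ge1$ and $g>0$. Call a process a \emph{regulator} for a nonnegative process $Y$ if it is continuous, nondecreasing, starts from $0$, and increases only when $Y=0$. Let $V$ be the velocity of the inert particle, and let $Y_i\ge 0$ be the height above it of the Brownian particle with label $i$. The \emph{unranked system} is
\begin{equation}\label{unranked}
V(t)=v+gt-\sum_{i=1}^N\ell_i(t),\qquad
Y_i(t)=y_i+W_i(t)-\int_0^tV(r)\,dr+\ell_i(t),
\end{equation}
where the $W_i$ are independent standard Brownian motions and $\ell_i$ is a regulator for $Y_i$.

The \emph{inert drift Atlas model} of \cite{BBE} describes the ranked positions $X_{(0)}\le\dots\le X_{(N)}$:
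\begin{equation}\label{ranked}
\begin{aligned}
X_{(0)}(t)&=x_0+\int_0^tV(r)\,dr,\qquad V(t)=v+gt-L_1(t),\\
X_{(1)}(t)&=x_1+B_1(t)+L_1(t)-\tfrac12L_2(t),\\
X_{(k)}(t)&=x_k+B_k(t)+\tfrac12L_k(t)-\tfrac12L_{k+1}(t),\qquad 2\le k\le N.
\end{aligned}
\end{equation}
Here the $B_k$ are independent standard Brownian motions, $L_{N+1}=0$, and $L_k$ is a regulator for the gap $Z_k\doteq X_{(k)}-X_{(k-1)}$. We study the Markov process $(V,Z)=(V,Z_1,\dots,Z_N)$.

\subsection{Previous Work}

Knight \cite{K} treated the case $N=1$, $g=0$. For $N=1$ and $g>0$, Banerjee, Burdzy and Duarte \cite{BBD} found the stationary distribution and proved convergence to it. Banerjee and Brown \cite{BB} obtained an exponential rate for a two-particle model with viscosity. Bass, Burdzy, Chen and Hairer \cite{BBCH} found product form stationary laws for inert drift in bounded domains.

The theorems proved below are due to Banerjee, Budhiraja and Estevez \cite{BBE}, and we know of no other proof for general $N$. They work with the ranked system. They obtain a minorization from heat kernel bounds and a construction of suitable Brownian paths. They verify stationarity through the characterization of Kang and Ramanan \cite{KR}. The longest part of their proof follows the velocity through successive excursions in order to bound exponential moments of a return time. These moments then define a Lyapunov function.

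\subsection{Analytical Challenges}

Between collisions the velocity is deterministic, so it receives randomness only at the boundary. There is also no friction, and collisions can either raise or lower the mechanical energy. Finally, the regeneration used for $N=1$ is unavailable for $N\ge2$, since a collision determines only one gap.

\subsection{Main Contributions}

We prove the stationarity, uniqueness, exponential ergodicity and law of large numbers theorems of \cite{BBE} in full, using no result of that paper. The main new ingredient is the explicit Lyapunov function \eqref{Phi}, which is checked by differentiation. We also show that the stationary unranked system is reversible up to a flip of the velocity about $g/N$. This explains the product form without any boundary value problem.

\subsection{Approach}

We keep the labels of the particles. After a change of measure the $Y_i$ are then \emph{independent} reflected Brownian motions on the half-line, and both minorization and stationarity reduce to one-dimensional facts. The Lyapunov function combines the energy, the velocity, and the spread of the Brownian particles about their mean.

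Several ideas come from earlier work. Removing inert drift by Girsanov's theorem goes back at least to \cite{BBCH}, and is applied to the ranked system in \cite[Section 4]{BBE}. That collisions stabilize the system by compressing the cloud is the `singular drift' insight of \cite[Section 7]{BBE}, where it is expressed through a weighted sum of gaps. Reversing time in a Girsanov density is a standard route to reversibility (see, e.g., \cite{F}). Velocity flips and corrected energies are familiar from Langevin dynamics (for the latter see \cite{MSH}). Exponentials of square roots of quadratic forms serve as Lyapunov functions for reflected Brownian motions in \cite{S,IK}. Lyapunov functions for related degenerate queueing models in two dimensions appear in \cite{Br,PY}. Our last step is Harris' theorem, as formulated and proved in \cite{HM,HMS}.

\subsection{Future Directions}

Our minorization constant deteriorates rapidly with $N$. The argument therefore says little about the true dependence of the convergence rate on $N$, which it would be interesting to determine.

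\subsection{Notation and Preliminaries}

Throughout,
\[
a\doteq g/N,\qquad \St\doteq\RR\times\RR_+^N,\qquad U\doteq V-a,\qquad S\doteq\sum_iY_i,\qquad \ell\doteq\sum_i\ell_i .
\]
Unranked states are written $\xi=(v,y)$, with $s\doteq\sum_iy_i$. Lebesgue measure is $\lambda$, and $\|f\|_t\doteq\sup_{r\le t}|f(r)|$. For probability measures, $d_{TV}(\nu,\nu')\doteq\sup_A|\nu(A)-\nu'(A)|$. Besides basic stochastic calculus we use three classical facts.

\begin{itemize}
\item[(F1)] \emph{The Skorokhod problem} \cite{HR,DI}. Suppose the matrix $I-R$ is nonnegative, with zero diagonal and spectral radius less than $1$. For each continuous $f$ with $f(0)\in\RR_+^N$ there is a unique $L$ such that $f+RL\ge0$ and each $L_k$ is a regulator for $(f+RL)_k$. The map $f\mapsto L$ is Lipschitz for $\|\cdot\|_t$, uniformly in $t$. If $R=I$, then $L_k(t)=\sup_{r\le t}(-f_k(r))^+$.

\item[(F2)] \emph{Bene\v{s}' criterion} \cite[Corollary 3.5.16]{KS}. Let $\beta$ be a Brownian motion in $\RR^N$, and let $u$ be a progressively measurable functional of $\beta$ with $|u(t)|\le C_T(1+\|\beta\|_t)$ for all $t\le T<\infty$. Then the stochastic exponential of $\int u\cdot d\beta$ is a martingale.

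\item[(F3)] \emph{Reflected Brownian motion} \cite{IM}. Reflected Brownian motion $Y$ on $\RR_+$ with drift $-a$ is reversible with respect to its normalized speed measure $2ae^{-2ay}dy$. Its regulator at time $t$ is a.s.\ equal to $\lim_{\varepsilon\downarrow0}(2\varepsilon)^{-1}\int_0^t\one_{\{Y(r)\le\varepsilon\}}dr$.
\end{itemize}

\section{Main Results}

Let $\PP^t$ be the transition kernel of $(V,Z)$. Define a probability measure on $\St$ by
\[
\pi(dv,dz)\doteq c_\pi\, e^{-(v-g/N)^2}\prod_{k=1}^Ne^{-2g(N-k+1)z_k/N}\,dv\,dz .
\]

\begin{theorem}\label{thm:stat}
The measure $\pi$ is stationary for $(V,Z)$, and there is no other stationary distribution.
\end{theorem}

The central result is the following.

\begin{theorem}\label{thm:erg}
There are $\gamma\in(0,1)$ and $C<\infty$, depending only on $N$ and $g$, such that for all $(v,z)\in\St$, all $t\ge0$ and all measurable $\phi:\St\to[-1,1]$,
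\[
|\PP^t\phi(v,z)-\pi(\phi)|\le C\exp\big\{C(|v|+\sqrt{z_1}+z_2+\dots+z_N)\big\}\,\gamma^t .
\]
\end{theorem}

The same Lyapunov function gives the growth rates of the positions and local times.

\begin{theorem}\label{thm:lln}
From every initial state, almost surely as $t\to\infty$,
\[
\frac{X_{(k)}(t)}t\to\frac gN\quad(0\le k\le N),\qquad
\frac{L_1(t)}t\to g,\qquad
\frac{L_k(t)}t\to\frac{2(N-k+1)g}N\quad(2\le k\le N).
\]
\end{theorem}

These statements contain Theorems 2.3--2.6 of \cite{BBE}.

\subsection{Organization}

Section \ref{sec:exist} relates the two systems and introduces the change of measure. Section \ref{sec:minor} proves the minorization, and Section \ref{sec:prod} shows that $\pi$ is stationary. Section \ref{sec:erg} constructs the Lyapunov function and completes the proofs of Theorems \ref{thm:stat} and \ref{thm:erg}. Section \ref{sec:lln} proves Theorem \ref{thm:lln}.

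\section{Existence and uniqueness of the process}\label{sec:exist}

Subtracting consecutive equations in \eqref{ranked} gives, with $B_0\doteq0$,
\[
Z_k(t)=z_k+B_k(t)-B_{k-1}(t)-\one_{\{k=1\}}\int_0^tV(r)\,dr+(RL(t))_k .
\]
Here $R$ is tridiagonal with unit diagonal, $R_{21}=-1$, and all other entries adjacent to the diagonal equal to $-1/2$. The matrix $(I-R)^T$ is substochastic and transient, so (F1) applies. It applies to \eqref{unranked} with $R=I$.

For a fixed continuous driving path, each system is thus an equation $V(t)=v+gt-\Lambda(V)(t)$ in which
\[
\|\Lambda(V)-\Lambda(V')\|_t\le C\int_0^t\|V-V'\|_r\,dr .
\]
Picard iteration and Gronwall's lemma give a unique solution, which is a measurable, nonanticipating function of the initial state and the driving path. Hence $(V,Y)$ and $(V,Z)$ are Markov processes. Write $\bP_\xi$ for the law of $(V,Y)$ started at $\xi$, and $P_t$ for its transition kernel.

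Let $\bQ_\xi$ be the law of $(V,Y)$ in the \emph{reference system}
\begin{equation}\label{ref}
Y_i(t)=y_i+\beta_i(t)-at+\ell_i(t),\qquad V(t)=v+gt-\ell(t),
\end{equation}
where the $\beta_i$ are independent standard Brownian motions and $\ell_i$ is a regulator for $Y_i\ge0$. In this system the pairs $(Y_i,\ell_i)$ are independent. Adding the equations shows that
\begin{equation}\label{betabar}
\bar\beta\doteq\sum_i\beta_i=U+S-U(0)-S(0).
\end{equation}

\begin{lemma}\label{lem:gir}
On paths over $[0,t]$ we have $d\bP_\xi=\cE_t\,d\bQ_\xi$, where
\[
\cE_t\doteq\exp\Big(-\int_0^tU\,d\bar\beta-\frac N2\int_0^tU^2\,dr\Big).
\]
\end{lemma}

\begin{proof}
In \eqref{ref} we have $\ell_i(r)\le ar+\|\beta_i\|_r$ by (F1), so $\cE$ is a martingale by (F2). By Girsanov's theorem, the processes $W_i\doteq\beta_i+\int_0^\cdot U\,dr$ are independent Brownian motions on $[0,t]$ under the measure weighted by $\cE_t$. In terms of these, \eqref{ref} is \eqref{unranked}.
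\end{proof}

Let $y_{(1)}\le\dots\le y_{(N)}$ be the ordered coordinates of $y$, and define a map of $\St$ onto itself by
\[
\gap(v,y)\doteq(v,\,y_{(1)},\,y_{(2)}-y_{(1)},\dots,\,y_{(N)}-y_{(N-1)}).
\]
The next lemma is the usual derivation of the ranked equations. We include a proof for completeness.

\begin{lemma}\label{lem:rank}
Let $(V,Y)$ solve \eqref{unranked}. Then $X_{(0)}\doteq x_0+\int_0^\cdot V\,dr$ and $X_{(k)}\doteq X_{(0)}+Y_{(k)}$ solve \eqref{ranked} for suitable $B$ and $L$. In particular, $(\PP^t\phi)\circ\gap=P_t(\phi\circ\gap)$ for bounded measurable $\phi$.
\end{lemma}

\begin{proof}
Break ties by label, and put $B_k\doteq\sum_i\int_0^\cdot\one_{\{Y_i(r)\text{ has rank }k\}}dW_i(r)$. These are independent Brownian motions by L\'evy's theorem. Let $J_k(t)$ be the set of labels with rank at least $k$ at time $t$, and put
\[
A_k(t)\doteq\sum_{j\ge k}\big(X_{(j)}(t)-X_{(j)}(0)-B_j(t)\big).
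\]
Then $A_1=\ell$, which is a regulator for $Z_1=\min_iY_i$. The equations \eqref{ranked} hold with $L_1\doteq A_1$ and $L_k\doteq2A_k$ for $k\ge2$. It remains to show that $A_k$ is a regulator for $Z_k$ when $k\ge2$.

On a time interval where $Z_k>0$, the set $J_k$ is constant and $Y_i>0$ for $i\in J_k$. So $A_k$ is constant there. For monotonicity, note that the top $N-k+1$ particles have the largest sum of positions among all sets of that size. As each $\ell_i$ is nondecreasing, for $t<t'$ we get
\[
\sum_{j\ge k}\big(X_{(j)}(t')-X_{(j)}(t)\big)\ge\sum_{i\in J_k(t)}\big(W_i(t')-W_i(t)\big).
\]
Sum this over a partition of a fixed interval and let the mesh tend to $0$. By Lemma \ref{lem:gir} there is a.s.\ no tie at a fixed time $r>0$, so $J_k$ is a.s.\ constant near $r$. By the It\^o isometry and bounded convergence, the right side tends in $L^2$ to the increment of $\sum_{j\ge k}B_j$. Thus the continuous process $A_k$ is nondecreasing.
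\end{proof}

\section{A Minorization Estimate}\label{sec:minor}

For $M>0$ let $C_M\doteq[-M,M]\times[0,M]^N$ and $D_M\doteq[-M-1,-M]\times[1,2]^N$. A lower bound that is quadratic in Lebesgue measure is enough for our purposes, and it follows from the Cauchy--Schwarz inequality.

\begin{proposition}\label{prop:minor}
For each $M>0$ there is $c_M\in(0,1]$ such that, for all $\xi\in C_M$ and Borel $A\subset\St$,
\begin{equation}\label{minor}
P_1(\xi,A)\ge c_M\,\lambda(A\cap D_M)^2 .
\end{equation}
Consequently $d_{TV}(P_1(\xi,\cdot),P_1(\xi',\cdot))\le1-c_M/4$ for all $\xi,\xi'\in C_M$.
\end{proposition}

\begin{proof}
For \eqref{minor} we may assume $A\subset D_M$. Let $G\doteq\{(V(1),Y(1))\in A\}$.

We first bound $\bQ_\xi(G)$. Let $\varphi$ be the standard normal density. By the reflection principle and the Cameron--Martin formula, the final value $w$ and the minimum $-m$ of $\beta_i(r)-ar$ on $[0,1]$ have joint density $2(2m+w)\varphi(2m+w)e^{-aw-a^2/2}$ on $\{m>0,\ m+w>0\}$. When $m>y_i$ we have $\ell_i(1)=m-y_i$ and $Y_i(1)=m+w$. Hence on $(0,\infty)^2$ the pair $(Y_i(1),\ell_i(1))$ has density
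\[
(y_i',l)\mapsto 2(y_i+y_i'+l)\,\varphi(y_i+y_i'+l)\,e^{-a(y_i'-y_i-l)-a^2/2}.
\]
This is at least some $\kappa>0$ for $y_i\in[0,M]$, $y_i'\in[1,2]$ and $0<l\le2M+g+1$.

For $(v',y')\in D_M$, the condition $V(1)=v'$ says that $\ell(1)$ equals $\sigma\doteq v+g-v'\in[g,2M+g+1]$. Convolving the $N$ independent local times shows that the law of $(V(1),Y(1))$ dominates the density $\kappa^N\sigma^{N-1}/(N-1)!$ on $D_M$. Therefore
\begin{equation}\label{Qlow}
\bQ_\xi(G)\ge\frac{\kappa^Ng^{N-1}}{(N-1)!}\,\lambda(A).
\end{equation}

As in \cite[Section 4]{BBE}, the final velocity controls the whole velocity path. Indeed $V(r)-gr$ is nonincreasing, so $V(1)-g\le V(r)\le v+g$ for $r\le1$. On $G$ this gives $\|U\|_1\le M'\doteq M+1+2g$. With $\tilde U$ denoting $U$ truncated at $\pm M'$, we obtain
\[
\one_G\,\cE_1^{-1}\le e^{NM'^2}\exp\Big(\int_0^1\tilde U\,d\bar\beta-\frac N2\int_0^1\tilde U^2\,dr\Big).
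\]
The last exponential has $\bQ_\xi$-mean one. By Cauchy--Schwarz and Lemma \ref{lem:gir},
\[
\bQ_\xi(G)^2\le\int_G\cE_1\,d\bQ_\xi\int_G\cE_1^{-1}\,d\bQ_\xi\le e^{NM'^2}P_1(\xi,A).
\]
Together with \eqref{Qlow}, this proves \eqref{minor}.

Now let $A\subset\St$ be any Borel set. Since $\lambda(D_M)=1$, after passing to the complement if necessary we have $\lambda(A\cap D_M)\ge1/2$. Then $P_1(\xi,A)$ and $P_1(\xi',A)$ both lie in $[c_M/4,1]$, which proves the last claim.
\end{proof}

\section{Product form of the stationary distribution}\label{sec:prod}

Let $\mu(dy)\doteq(2a)^Ne^{-2as}dy$, and let $\Pi$ be the probability measure $c_0\,e^{-(v-a)^2}dv\,\mu(dy)$ on $\St$. Fix $t>0$ and define the reversal of a path on $[0,t]$ by
\[
\hat V(r)\doteq2a-V(t-r),\qquad \hat Y(r)\doteq Y(t-r).
\]
Thus $\hat U(r)=-U(t-r)$ and $\hat S(r)=S(t-r)$.

\begin{proposition}\label{prop:stat}
The law $\bP_\Pi\doteq\int\bP_\xi\,\Pi(d\xi)$ is invariant under reversal. Consequently $\Pi$ is stationary for $(V,Y)$, and $\pi$ is stationary for $(V,Z)$.
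\end{proposition}

\begin{proof}
We first show that the $\sigma$-finite measure $\bQ\doteq\int\bQ_{(v,y)}\,dv\,\mu(dy)$ is invariant. In \eqref{ref} the process $Y$ does not depend on $v$. By (F3), when $Y(0)$ has law $\mu$, the process $\hat Y$ has the same law as $Y$, and its regulators sum to $\hat\ell(r)=\ell(t)-\ell(t-r)$. Moreover,
\[
\hat V(r)=\hat V(0)+gr-\hat\ell(r),\qquad \hat V(0)=2a-v-gt+\ell(t).
\]
For fixed $Y$, the map $v\mapsto\hat V(0)$ preserves Lebesgue measure. Invariance of $\bQ$ follows by Fubini's theorem.

By Lemma \ref{lem:gir}, $d\bP_\Pi/d\bQ=c_0e^{-U(0)^2}\cE_t$. The process $U$ is continuous and of finite variation, so \eqref{betabar} and integration by parts give
\[
\int_0^tU\,d\bar\beta=\frac{U(t)^2-U(0)^2}2+\big[U(t)S(t)-U(0)S(0)\big]-\int_0^tS\,dU .
\]
Hence
\[
\frac{d\bP_\Pi}{d\bQ}=c_0\exp\Big(-\frac{U(0)^2+U(t)^2}2-\big[U(t)S(t)-U(0)S(0)\big]+\int_0^tS\,dU-\frac N2\int_0^tU^2\,dr\Big).
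\]
Each of the four terms in the exponent is unchanged by reversal. For the third, note that the signed measure $d\hat U$ is the image of $dU$ under $r\mapsto t-r$. So $\bP_\Pi$ is invariant.

In particular, under $\bP_\Pi$ the pair $(V(t),Y(t))$ has the law of $(2a-V(0),Y(0))$, which is $\Pi$. Finally, if $(v,z)=\gap(v,y)$, then $s=\sum_k(N-k+1)z_k$. The map $\gap$ is linear and volume preserving on each of the $N!$ regions with a fixed ordering, so it carries $\Pi$ to $\pi$. Lemma \ref{lem:rank} shows that $\pi$ is stationary.
\end{proof}

\section{Exponential Ergodicity}\label{sec:erg}

For smooth $f$, It\^o's formula applied to \eqref{unranked} reads
\begin{equation}\label{ito}
df(V,Y)=\cL f\,dt+\sum_i(\partial_{y_i}-\partial_v)f\,d\ell_i+\nabla_yf\cdot dW,\qquad
\cL\doteq g\partial_v-v\sum_i\partial_{y_i}+\tfrac12\Delta_y .
\end{equation}
We seek a function that collisions cannot increase and that has uniformly negative drift outside a compact set.

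\subsection{Outline of Approach}

The following considerations motivate the formula. The first-order part of $\cL$ conserves both the energy $v^2+2as$ and the spread $(\sum_i(y_i-s/N)^2)^{1/2}$, and it increases $v$ at rate $g$. So $2\sqrt{v^2+2as}-v$, which tends to infinity with the state, decreases at rate $g$ along this flow.

Far from the origin, collisions raise this function by at most a bounded amount per unit of local time. But they push the \emph{lowest} Brownian particle upward, and so reduce the spread. A large multiple of the spread can therefore pay for them.

To keep its Laplacian small, we smooth the spread on a large scale $K$. This removes the gain when $s\ll K$. In that region we replace $v$ by $v+s$, which collisions do not change.

\subsection{An Explicit Lyapunov Function}

Set $K\doteq8N^2/g$ and
\[
h(s)\doteq\frac{Ks}{K+s},\qquad p\doteq v+h(s),\qquad
H\doteq\sqrt{a^2+p^2+2a(s-h(s))},\qquad
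\rho\doteq\Big(K^2+\sum_i(y_i-s/N)^2\Big)^{1/2}.
\]
Define
\begin{equation}\label{Phi}
\Phi(v,y)\doteq2H-p+8N\rho .
\end{equation}
For $s\ge0$ we have
\begin{equation}\label{hb}
0\le h\le s\wedge K,\qquad h'=\frac{K^2}{(K+s)^2},\qquad 0\le1-h'\le\frac{2s}{K+s},\qquad |h''|\le\frac2K .
\end{equation}
The function $\Phi$ is smooth in a neighborhood of $\St$, and
\begin{equation}\label{coercive}
\Phi\ge H\ge\max\big\{a,\ |v|-K,\ \sqrt{2a(s-K)^+}\big\}.
\end{equation}
In particular its sublevel sets in $\St$ are compact.

\begin{lemma}\label{lem:Phi}
On $\St$ the following hold:
\begin{itemize}
\item[(i)] $|\nabla_y\Phi|\le14N$;
\item[(ii)] $(\partial_{y_i}-\partial_v)\Phi\le0$ whenever $y_i=0$;
\item[(iii)] $\cL\Phi\le-g/4$ outside a compact set.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\psi(v,s)\doteq2H-p$ and $b\doteq2(p-a)/H-1$. Since $|p-a|\le\sqrt2H$, we have $|b|\le4$. Differentiation gives
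\begin{equation}\label{dpsi}
\psi_v=b+\frac{2a}H=\frac{2p}H-1,\qquad
\psi_s=bh'+\frac{2a}H,\qquad
\psi_{ss}=bh''+\frac{2(h')^2-2(\partial_sH)^2}H\le\frac8K+\frac2H .
\end{equation}
Also $\partial_{y_i}\rho=(y_i-s/N)/\rho$ and $\sum_i(y_i-s/N)^2\le\sum_iy_i^2\le s^2$. Therefore
\begin{equation}\label{drho}
\sum_i\partial_{y_i}\rho=0,\qquad|\nabla_y\rho|\le1,\qquad\Delta_y\rho\le\frac{N-1}K,\qquad\rho\le K+s .
\end{equation}

(i) We have $|\psi_s|\le6$, so $|\nabla_y\Phi|\le6\sqrt N+8N\le14N$.

(ii) If $y_i=0$, then by \eqref{hb}, \eqref{dpsi} and \eqref{drho},
\[
(\partial_{y_i}-\partial_v)\Phi=-b(1-h')-\frac{8s}\rho\le\frac{8s}{K+s}-\frac{8s}{K+s}=0 .
\]

(iii) Since $Na=g$ and $p-v=h$, we have $g\psi_v-Nv\psi_s=-g+2gh/H-Nvbh'$. The second-order terms satisfy
\[
\frac N2\psi_{ss}+4N\Delta_y\rho\le\frac NH+\frac{4N^2}K=\frac NH+\frac g2 .
\]
Adding these,
\begin{equation}\label{LPhi}
\cL\Phi\le-\frac g2+\frac{2gK+N}H-Nvbh' .
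\end{equation}
By \eqref{coercive}, the middle term tends to $0$ as $|v|+s\to\infty$. The last term is positive in only two cases.
\begin{itemize}
\item If $v<0<b$, then $p>0$, and so $|v|<K$.
\item If $b<0<v$, then $2(p-a)<H\le a+p+\sqrt{2as}$, and so $v\le p<3a+\sqrt{2as}$.
\end{itemize}
In both cases $|v|\le w(s)\doteq K+3a+\sqrt{2as}$. Hence
\[
-Nvbh'\le4N\,w(s)h'(s)\,\one_{\{|v|\le w(s)\}}.
\]
This bound tends to $0$ as $|v|+s\to\infty$, because $|v|\le w(s)$ then forces $s\to\infty$, and $w(s)h'(s)=O(s^{-3/2})$. Now (iii) follows from \eqref{LPhi}.
\end{proof}

\begin{proposition}\label{prop:drift}
Let $\theta\doteq g/(28N)^2$ and $F\doteq e^{\theta\Phi}$. There are $c,C_0\in(0,\infty)$ such that
\[
P_tF\le e^{-ct}F+C_0\qquad\text{for all }t\ge0 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Phi}(i),
\[
\cL F=\theta F\big(\cL\Phi+\tfrac\theta2|\nabla_y\Phi|^2\big)\le\theta F(\cL\Phi+g/8).
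\]
Let $c\doteq\theta g/8$. By (iii) and continuity, $\cL F\le-c(F-C_0)$ on $\St$ for some $C_0>0$. By (ii), the local time terms in \eqref{ito} are nonpositive for $f=F$. Thus $e^{ct}(F(V(t),Y(t))-C_0)$ is a local supermartingale. It is bounded below on bounded time intervals, so it is a supermartingale by Fatou's lemma. Take expectations.
\end{proof}

\subsection{Completing the Proof of Exponential Ergodicity}

It remains to apply Harris' theorem. We include the short contraction argument of Hairer and Mattingly \cite{HM}, in the two-point form used in \cite{HMS}.

\begin{proof}[Proof of Theorems \ref{thm:stat} and \ref{thm:erg}]
Let $\alpha\doteq e^{-c}$ and $m_0\doteq4C_0/(1-\alpha)$. For a pair of states $\xi,\xi'$, write
\[
m\doteq F(\xi)+F(\xi'),\qquad d\doteq d_{TV}(P_1(\xi,\cdot),P_1(\xi',\cdot)).
\]
The set $\{F\le m_0\}$ is compact. So Proposition \ref{prop:minor} gives $\delta\in(0,1)$ such that $d\le1-\delta$ whenever $m\le m_0$. Put $\varepsilon\doteq\delta/(4C_0)$.

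Suppose that a bounded measurable $f$ satisfies $|f(\xi)-f(\xi')|\le1+\varepsilon m$ for all pairs. Couple $P_1(\xi,\cdot)$ and $P_1(\xi',\cdot)$ so that the two samples differ with probability $d$. Proposition \ref{prop:drift} then yields
\[
|P_1f(\xi)-P_1f(\xi')|\le d+\varepsilon(\alpha m+2C_0)\le
\begin{cases}
1-\frac\delta2+\alpha\varepsilon m,&m\le m_0,\\[2pt]
1+\frac{1+\alpha}2\,\varepsilon m,&m>m_0 .
\end{cases}
\]
In both cases the bound is at most $\gamma(1+\varepsilon m)$, where
\[
\gamma\doteq\max\Big\{1-\frac\delta2,\ \alpha,\ \frac{1+\frac{1+\alpha}2\varepsilon m_0}{1+\varepsilon m_0}\Big\}<1 .
\]
Given $|\phi|\le1$ and $t\ge0$, iterate this $\lfloor t\rfloor$ times, starting from $f=\frac12P_{t-\lfloor t\rfloor}\phi$. We get
\begin{equation}\label{twopoint}
|P_t\phi(\xi)-P_t\phi(\xi')|\le2\gamma^{t-1}\big(1+\varepsilon F(\xi)+\varepsilon F(\xi')\big).
\end{equation}

By stationarity of $\Pi$ and Proposition \ref{prop:drift}, $\Pi(F\wedge n)\le\Pi((e^{-ct}F+C_0)\wedge n)$. Letting $t\to\infty$ and then $n\to\infty$ shows that $\Pi(F)\le C_0$. Integrating \eqref{twopoint} against $\Pi(d\xi')$ therefore gives
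\[
|P_t\phi(\xi)-\Pi(\phi)|\le2\gamma^{t-1}\big(1+\varepsilon C_0+\varepsilon F(\xi)\big).
\]
Apply this to $\phi\circ\gap$ at the state $\xi=(v,y)$ with $y_k=z_1+\dots+z_k$. By Lemma \ref{lem:rank}, the left side becomes $|\PP^t\phi(v,z)-\pi(\phi)|$. At this state $s\le N(z_1+\dots+z_N)$ and $\rho\le K+\sqrt N(z_2+\dots+z_N)$, so
\[
\Phi(\xi)\le C(1+|v|+\sqrt{z_1}+z_2+\dots+z_N).
\]
This proves Theorem \ref{thm:erg}.

If $\pi'$ is any stationary distribution, then $\pi'(\phi)=\pi'(\PP^t\phi)\to\pi(\phi)$ by bounded convergence, so $\pi'=\pi$. With Proposition \ref{prop:stat}, this proves Theorem \ref{thm:stat}.
\end{proof}

\section{Law of large numbers}\label{sec:lln}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
Realize the ranked system as in Lemma \ref{lem:rank}. By Proposition \ref{prop:drift}, Markov's inequality and the Borel--Cantelli lemma, a.s.\ $\Phi(V(n),Y(n))=O(\log n)$ along the integers. By \eqref{coercive}, $|V(n)|+S(n)=o(n)$. Hence $L_1(n)/n\to g$ and $X_{(N)}(n)-X_{(0)}(n)=o(n)$.

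Summing the equations in \eqref{ranked} gives
\[
\sum_{j\ge k}\big(X_{(j)}-x_j-B_j\big)=
\begin{cases}L_1,&k=1,\\ \frac12L_k,&2\le k\le N.\end{cases}
\]
Since $B_j(t)/t\to0$, the case $k=1$ shows that $X_{(j)}(n)/n\to g/N$ for every $0\le j\le N$. The other cases then give $L_k(n)/n\to2(N-k+1)g/N$.

The limits for the $L_k$ extend to real times by monotonicity, and those for $X_{(1)},\dots,X_{(N)}$ then extend by \eqref{ranked}. Finally $V(t)=v+gt-L_1(t)=o(t)$, so $X_{(0)}(t)-X_{(0)}(\lfloor t\rfloor)=o(t)$.
\end{proof}

\end{document}
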